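\documentclass[aps,prb,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\cD}{\mathcal D}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\Eice}{E_{\rm ice}}
\begin{document}

\title{Degenerate square vortex ice in a nanostructured superconductor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Vortices pinned in a square lattice of paired antidots obey the ice rule.
However, the state that has been imaged is ordered, and it lacks the residual
entropy of ice. Here we show theoretically how this entropy can be recovered in
a single planar film. We use the London--Pearl theory, with holes of finite size
and no truncation of the vortex interaction. We prove that the usual geometry
has exactly two ground states for any antidot size and spacing. We then prove
that one additional large hole at each vertex brings all the ice states into a
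band that is arbitrarily narrow, per vertex, compared with the cost of a defect.
No fine tuning of the shape is needed, and in the thin-film limit the band
narrows exponentially with the lattice period. The equilibrium entropy has a
plateau at Lieb's value, empty and doubly occupied pairs are suppressed, and the
monopoles interact as vortices with a fractional flux set by the geometry.
\end{abstract}

\maketitle

\section{1. Introduction}

The two-in/two-out ice rule can be satisfied in exponentially many ways
\cite{Pauling}. If all these configurations have the same energy, the system
keeps a residual entropy, equal to $\frac32k_B\ln\frac43$ per vertex on the
square lattice \cite{Lieb}. Violations of the rule then behave as monopoles
joined by tensionless strings \cite{Castelnovo}.

Artificial square spin ice \cite{Wang} does not have this degeneracy, because
adjacent and opposite elements of a vertex interact differently. The two kinds
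of ice vertex can be balanced by adjusting a height offset \cite{Moller,Perrin},
a disk placed at the vertex \cite{Ostman}, or programmable couplings
\cite{King}. In magnetic arrays the dipolar tails remain after this adjustment.
Other routes use composite plaquettes \cite{Chern} or, in a recent proposal for
polaritons, a lossy vertex mode \cite{Cao}. For particle ices \cite{Ortiz},
sheared \cite{Oguz} and bidisperse \cite{Rodriguez} colloidal lattices have been
studied with the same aim.

Vortex ice was proposed by Lib\'al and coworkers \cite{Libal} and detected in
transport \cite{Latimer,Trastoy}. Ge \textit{et al.} imaged it in a square
lattice of paired antidots \cite{Ge}, and kagome lattices followed \cite{Xue}.
The square ground state is the ordered pattern of type-1 vertices, in which the
two vortices sit opposite each other. Type-2 vertices, with adjacent vortices,
also obey the ice rule but cost more energy. The images further show empty and
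doubly occupied pairs, which have no spin analog.

The closest precedent for our mechanism lies in superconducting networks. Phase
single-valuedness produces extensive degeneracy and fractional vortices in the
kagome network of Park and Huse \cite{Park} and in the dice array of Korshunov
\cite{Korshunov}. These realize the three-coloring and triangular Ising models,
and they are degenerate for ideal wires or junctions. Park and Huse found that a
wire width $w$ splits their states at relative order $(w/a)^2$, with $a$ the
lattice spacing, and that the inductive coupling decays as $r^{-3}$.

Here we construct a film that realizes degenerate square ice. The splitting due
to the finite width is exponentially small in $a/w$, and the leading inductive
coupling decays as $r^{-5}$. Our bounds cover every vortex configuration and are
uniform, per vertex, in the sample size. To our knowledge, degenerate square ice
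has not previously been obtained for pinned vortices. All the results are
analytical, and we report no measurements or simulations.

\section{2. Model}

\textit{Geometry.} We take a square lattice with period $a$ and $N$ vertices.
The supercell is periodic and square, with an even number (at least four) of
periods per side. Each of the $2N$ bonds carries the same pair of antidots. Let
$y$ run along the bond and $x$ across it, with the origin at its midpoint.
Antidot 1 is connected, has a Lipschitz boundary, is symmetric in $x$, and spans
$|x|\le p$ and $0<y_1\le y\le y_2$. Antidot 2 is its mirror image in $y=0$. The
bond bisectors and the lattice diagonals cut the plane into triangles, and each
antidot lies strictly inside its own triangle. We call this the \textit{plain
lattice}. It includes the pattern of Ref.~\cite{Ge}.

In the \textit{window lattice}, a square hole of side $\ell=a-w$, aligned with
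the bonds, is also cut out around every vertex. We require $2y_2<w$ and
$2p<\ell$. The film becomes a grid of strips $|x|<\ell/2$, $|y|<w/2$, joined at
$w\times w$ crossings. Each strip separates two windows and holds two antidots
side by side.

\textit{Energy.} The film has thickness $d$, penetration depth $\lambda$ and
Pearl length $\Lambda=2\lambda^2/d$ \cite{Pearl}. We work in the London limit
and assume that vortices sit only in the holes, with arbitrary integer fluxoids
$n_i$. The unit of energy is $\Phi_0^2d/\mu_0\lambda^2$. The sheet current has a
periodic stream function $g$, which takes a constant value $g_i$ on each hole
\cite{Brandt}. All trial functions below are likewise constant on the holes. The
kinetic and magnetic energies add up to $\cB(g)/2$, where
$\cB=\cD+\cM/\Lambda$ and
\begin{equation}
\cD(g)=\int|\nabla g|^2,\qquad
\cM(g)=\int g\,|\nabla|g
=\frac1{4\pi}\iint\frac{[g(\mathbf r)-g(\mathbf r')]^2}{|\mathbf r-\mathbf r'|^3}.
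\label{forms}
\end{equation}
Here $\mathbf r$ runs over the supercell and $\mathbf r'$ over the plane. The
same letters denote the corresponding bilinear forms, and $\|\cdot\|$ is the
$L^2$ norm. The thin-film limit is $\Lambda=\infty$. In a perpendicular field
$B=b\Phi_0$ the Gibbs energy is
\begin{equation}
E=\max_g\Big[\sum_i n_ig_i-b\int g-\tfrac12\cB(g)\Big].
\label{E}
\end{equation}
Indeed, the stationarity conditions are the London equation and fluxoid
quantization, and the maximum equals $\cB(g)/2$.

We set $b=M/a^2$ with $M$ an integer. In the plain lattice we take $M=2$, the
half matching field. Define $s_i=n_i-\frac12$ for antidots and $m_v=n_v-(M-2)$
for windows. For pair $j$, let $\sigma_j=n_1-n_2$ and $\rho_j=n_1+n_2-1$, so that
$\sigma_j+\rho_j$ is odd. Flux conservation reads
$\sum_j\rho_j+\sum_vm_v=0$.

Let $g^0$ and $E_0$ be the maximizer and the value of Eq.~(\ref{E}) at $s=m=0$.
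By symmetry, $g^0$ has one value on all antidots and one on all windows. Call
their difference $\mu$, with $\mu=0$ in the plain lattice. Shifting $g$ by $g^0$
gives
\begin{equation}
E=E_0+\mu\sum_j\rho_j+F,\qquad F=\max_g\big[f(g)-\tfrac12\cB(g)\big],
\label{F}
\end{equation}
\[
f(g)=\sum_j\big[\sigma_jf_{-,j}(g)+\rho_jf_{+,j}(g)\big]+\sum_vm_vg_v,
\qquad f_\pm(g)=\tfrac12(g_1\pm g_2).
\]

A pair is \textit{spin-like} if $\sigma=\pm1$ and $\rho=0$. We put
$\sigma_{jv}=\sigma_j$ if vertex $v$ is on the side of antidot 1, and
$\sigma_{jv}=-\sigma_j$ otherwise. The vertex charge is
$Q_v=\frac12\sum_{j\ni v}\sigma_{jv}$. Type-3 and type-4 vertices \cite{Ge} have
$|Q|=1$ and $2$. An \textit{ice state} has only spin-like pairs, and $Q_v=m_v=0$
everywhere.

\textit{Constants of one strip.} Choose $c$ with $p<c<\ell/2$, allowing
$c=\ell/2$ if $\Lambda=\infty$. Let $\Omega$ be the box $|x|<c$, $|y|<w/2$. We
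use the following functions on $\Omega$.
\begin{itemize}
\item $u_\pm$ maximizes $f_\pm-\cD/2$ among functions that vanish on
$\partial\Omega$. It is extended by zero, and the maximum is
$e_\pm=\cD(u_\pm)/2$.
\item $\bar u$ maximizes $f_--\cD_\Omega/2$ among functions required to vanish
only on $y=\pm w/2$. The maximum is $\bar e\ge e_-$.
\item $h$ minimizes $\cD_\Omega$ with $h=y/w$ on $\partial\Omega$. It is extended
by $y/w$ to the rest of the strip.
\end{itemize}
The function $u_+$ is even in $y$, and the other three are odd. We write
\[
D=e_+-e_-,\qquad \gamma=D/e_+,\qquad \alpha=h_1-h_2,\qquad
L=1+\cD_{\rm strip}(h).
\]
We show in Sec.~3.3 that
\begin{equation}
D>0,\qquad \frac{2y_1}{w}\le\alpha\le\frac{2y_2}{w},\qquad
\frac aw\le L\le\frac aw+O(1).
\label{const}
\end{equation}
The small parameters are
\begin{equation}
\tau=\operatorname{sech}\frac{2\pi(c-p)}{w},\qquad
\eta=\frac{w}{2\pi\Lambda},\qquad
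\epsilon=0.16\,\frac c\Lambda\Big(\frac{w}{\ell-2c}\Big)^5,
\end{equation}
with $\eta=\epsilon=0$ for $\Lambda=\infty$. Finally, let
$e_*=e_--\cM(u_-)/2\Lambda$, with $\cM$ evaluated for one box in the infinite
plane, and let $\Eice=E_0+2Ne_*$.

\section{3. Results and Discussion}

\noindent\textbf{3.1. From ordered to degenerate vortex ice}\\

The order seen in Ref.~\cite{Ge} cannot be removed by changing the size or
spacing of the antidots.

\medskip\noindent\textbf{Theorem 1.} \textit{For either lattice and any
$\Lambda$, there are constants $e_1,J>0$, independent of $N$, such that}
\begin{equation}
F\ge e_1\sum_is_i^2+J\sum_{\langle ik\rangle}(s_i+s_k)^2 .
\label{order}
\end{equation}
\textit{Here $\langle ik\rangle$ are antidots whose triangles share a side.
Equality holds for the two ice states made of type-1 vertices.}
\medskip

Since $|s_i|\ge\frac12$, these two states are the only ground states of the
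plain lattice at half matching field. Each type-2 vertex costs at least $2J$.
Exact degeneracy is thus impossible even with windows, and the most one can ask
for is a very small splitting. The windows provide it.

\medskip\noindent\textbf{Theorem 2.} \textit{In the window lattice, for any $M$
and $\Lambda$, every ice state satisfies}
\begin{equation}
|E-\Eice|\le2N\delta,\qquad
\delta=\bar e\,\big[(\tau+\eta)^2+\epsilon+6\eta^2/\gamma\big].
\label{band}
\end{equation}
\textit{For $\Lambda=\infty$ and $c=\ell/2$, one has
$\delta\le4\bar e\exp[-2\pi(\ell-2p)/w]$.}
\medskip

The physical picture is as follows. A vortex in one antidot of a pair drives a
figure-eight current on top of the background $g^0$. This imposes a phase step
$\pm\pi\alpha$ along the strip without any net current. The strip thus acts as a
double-well bond, like those of XY models with competing harmonics
\cite{Zukovic}. Around a window the steps add up to $2\pi\alpha Q_v$, whatever
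their order, so type-1 and type-2 vertices both need no loop current. Apart from
its weak magnetic field, a pair then reaches its neighbors only through currents
that decay exponentially along the strip.

\bigskip\noindent\textbf{3.2. Defects, entropy and choice of magnetic field}\\

The ice rule must survive as the band narrows. The field sets $\mu$, the bias
between empty and doubly occupied pairs. There is always an integer $M$ for
which
\begin{equation}
|\mu|\le\frac{w^2}{16\,p\,a}.
\label{mu}
\end{equation}

\noindent\textbf{Theorem 3.} \textit{Suppose that}
\begin{equation}
\Lambda\ge a\ge2w,\qquad \eta\le\gamma/16,\qquad \epsilon\le1/4,\qquad
|\mu|\le D/4 .
\label{cond}
\end{equation}
\textit{Then every configuration of the window lattice satisfies
$E\ge\Eice-2N\delta+P$, where}
\begin{equation}
P=\Delta_p{\sum_j}'(\sigma_j^2+\rho_j^2)+\frac1{32L}\sum_vq_v^2,\qquad
q_v=m_v+\alpha Q_v+\frac12\sum_{j\ni v}\rho_j .
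\label{gap}
\end{equation}
\textit{The primed sum runs over pairs that are not spin-like, and
$\Delta_p=\frac14\min(D,e_-)$.}
\medskip

Call a vertex \textit{defective} unless its four pairs are spin-like and
$Q_v=m_v=0$. A defective vertex with four spin-like pairs has
$|q_v|\ge\kappa=\min(\alpha,1-\alpha,|1-2\alpha|)$. Hence $P$ is at least
\begin{equation}
\Delta=\min\big(\Delta_p/2,\ \kappa^2/32L\big)
\end{equation}
per defective vertex. By Eq.~(\ref{const}), $\kappa>0$ whenever the antidots
avoid the lines $|y|=w/4$, which we assume from now on. This is the only further
condition on their shape. At $\alpha=\frac12$, one flux quantum in the window
would cancel the charge of a type-4 vertex.

Now fix the pair and $w$, take $c=\ell/4$, and let $a$ grow with any
$\Lambda\ge a$. Choose $M$ as in Eq.~(\ref{mu}). The conditions (\ref{cond})
eventually hold, $\Delta$ is of order $w/a$, and
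\begin{equation}
\frac\delta\Delta=O\Big(\frac aw\,e^{-\pi a/w}+\frac{aw}{\Lambda^2}
+\frac{w^4}{\Lambda a^3}\Big)\longrightarrow0 .
\end{equation}
Meanwhile $\Delta_p$ stays of order one. Empty and doubly occupied pairs, which
are common in Ref.~\cite{Ge}, therefore lie far above the scale $\Delta$.

\medskip\noindent\textbf{Theorem 4.} \textit{Assume (\ref{cond}), and give the
configurations Boltzmann weights $e^{-\beta E}$ with $\beta\Delta\ge2$. Let $S$
be their entropy in units of $k_B$, $n_d$ the mean fraction of defective
vertices, and $W_N$ the number of ice states. Then}
\begin{equation}
\Big|\frac SN-\frac{\ln W_N}{N}\Big|+n_d\le
C\big(\beta\delta+e^{-\beta\Delta/4}\big)
\label{entropy}
\end{equation}
\textit{with an absolute constant $C$.}
\medskip

Lieb showed that $N^{-1}\ln W_N\to\frac32\ln\frac43$ for periodic square lattices
\cite{Lieb}. The film therefore has the entropy of square ice throughout the
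range $\delta\ll\beta^{-1}\ll\Delta$.

The interaction between monopoles can be bounded from both sides. Let $G$ be the
inverse of the square-lattice Laplacian on neutral charge distributions.

\medskip\noindent\textbf{Theorem 5.} \textit{Let $\Lambda=\infty$. There is a
constant $\bar\alpha$ with $|\bar\alpha-\alpha|\le\sqrt{8L\delta}$ such that every
configuration of spin-like pairs satisfies}
\begin{equation}
\frac1{2L}\,q\cdot Gq\ \le\ E-\Eice\ \le\
\frac{w}{2\ell}\,\bar q\cdot G\bar q+2N\delta ,
\label{coulomb}
\end{equation}
\textit{where $q=m+\alpha Q$ and $\bar q=m+\bar\alpha Q$.}
\medskip

At fixed $N$, the two bounds agree to leading order in $w/a$. Opposite type-3
vertices at a distance $a\ll r\ll a\sqrt N$ then attract with energy
$\alpha^2(w/2\pi a)\ln(r/a)$ plus a constant, whichever string joins them. This
is the interaction of two vortices of flux $\pm\alpha\Phi_0$ in the grid. For
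narrow antidots, $\alpha$ is simply their separation divided by $w$.

\textit{An example.} Take rectangular slots with $p=w$, $y_1=0.14w$ and
$y_2=0.19w$. Let $a=10w$, $c=2.5w$ and $\Lambda=200w$. Then (\ref{cond}) holds for
a suitable $M$, and
\begin{equation}
0.28\le\alpha\le0.38,\qquad \delta<1.2\times10^{-7},\qquad
\Delta>1.7\times10^{-4},\qquad \Delta_p\ge2.5\times10^{-3}.
\label{example}
\end{equation}
Thus $\delta/\Delta<10^{-3}$ at a moderate aspect ratio, with the magnetic
self-field included. For $w=1~\mu$m, this corresponds to $\delta<0.3$~mK and
$\Delta>0.4$~K.

These are equilibrium statements about an ideal pattern. They do not cover
fabrication disorder, corrections to the London theory, or interstitial
vortices. Disorder will probably exceed $\delta$ in a real sample. Vortex
patterns also freeze close to $T_c$ \cite{Ge}, so reaching equilibrium may
require a weak link between the paired antidots or annealing by a current
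\cite{Libal}.

\bigskip\noindent\textbf{3.3. Derivations}\\

\textit{Proof of Theorem 1.} The argument is a variational version of the
reflection-positivity method \cite{Frohlich}. The form $\cM(g)$ is the minimum
of $\int_{z>0}|\nabla U|^2$ over extensions $U$ of $g$ to the upper half-space.
We may therefore maximize in Eq.~(\ref{F}) over $U$, with the local form
\[
\tilde\cB(U)=\cD(U|_{z=0})+\Lambda^{-1}\int_{z>0}|\nabla U|^2 .
\]
For $\Lambda=\infty$ we stay in the plane. Erect a vertical prism on each
triangle. Adjacent prisms are mirror images of each other.

Let $\varphi_i$ maximize $U_i-\tilde\cB(U)/2$ among functions supported in prism
$i$, and call the maximum $e_1$. This function vanishes on the walls, and hence
on the windows, which the walls cross. The trial function $\sum s_i\varphi_i$
gives $F\ge e_1\sum s_i^2$.

By the maximum principle, $\varphi_i$ is positive inside its prism away from the
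windows. By Hopf's lemma, its outward derivative on the open faces of the prism
is negative. For each wall $\langle ik\rangle$ choose a smooth bump
$\chi_{ik}\ge0$ that straddles the wall and is even under reflection in it. Take
the bumps to have disjoint supports away from holes and other walls, and to be
congruent on equivalent walls. Green's formula gives
\[
\tilde\cB\Big(\sum_ls_l\varphi_l,\chi_{ik}\Big)=-(s_i+s_k)A_{ik},\qquad A_{ik}>0.
\]
Adding the best multiple of $\chi_{ik}$ raises the trial value by
$(s_i+s_k)^2A_{ik}^2/2\tilde\cB(\chi_{ik})$. This proves Eq.~(\ref{order}).

In a type-1 state, $s$ is odd under every wall reflection. So is the maximizer
with zero mean, by uniqueness. It then vanishes on all the walls and equals
$\sum s_i\varphi_i$, which gives equality. $\square$

\medskip\textit{Proof of Eq.~(\ref{const}).} The function $|u_-|$ is admissible
for the problem defining $e_+$, where it gives the value $e_-$. It is not the
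maximizer, because it is not harmonic across $y=0$. Thus $D>0$. As $c$ grows,
$e_\pm$ increase to their values for an infinite strip. These are finite by the
Poincar\'e inequality, and the same argument applies to them. Hence $D$ and
$\gamma$ stay bounded away from zero.

In the half-box $y>0$, $u_-$ is the potential of a conductor with charge
$\frac12$. So $\nu=-\nabla^2u_-$ is a positive measure of mass $\frac12$ on the
edge of antidot 1, together with its negative mirror image. We have
$\cD(u_\pm,h)=0$ by the minimality of $h$, and also $\cD(u_-,y)=0$. Therefore
\[
0=\int(h-y/w)\,d\nu=\alpha/2-\bar y/w ,
\]
where $\bar y\in[y_1,y_2]$ is the $\nu$-weighted mean of $y$ on antidot 1.

Each line across the strip contributes at least $1/w$ to $\cD(h)$, so
$L\ge a/w$. A fixed local modification of $y/w$ that is constant on the antidots
gives the upper bound on $L$. $\square$

\medskip\textit{Proof of Eq.~(\ref{mu}).} Let $\chi$ minimize $\cB$ with
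$\chi=1$ on antidots and $\chi=0$ on windows. Truncation does not increase either
form in Eq.~(\ref{forms}), so $0\le\chi\le1$. Write $\int\chi=2NA$ and
$\cB(\chi)=2NK$. Then $A<aw$. Integrating $(\partial_y\chi)^2$ along the lines
$|x|<p$ gives $K\ge8p/w$, and $K\ge4p/(w/2-y_2)$ for rectangular slots.

Up to a constant, $g^0-\mu\chi$ vanishes on all holes, so it is $\cB$-orthogonal
to $\chi$. The stationarity of $g^0$ then gives
$\mu\cB(\chi)=\cB(g^0,\chi)=2N(1-bA)$. Taking for $M$ the integer nearest to
$a^2/A$, we obtain
\begin{equation}
|\mu|\le\frac{A}{2a^2K}\le\frac{w}{2aK}.\qquad\square
\label{muK}
\end{equation}

\medskip\textit{Decay along a strip.} In the regions $p<|x|<c$, expand an odd
function in the modes $\sin ky$, with $k=2\pi/w,4\pi/w,\dots$ Fix its values at
$|x|=p$, and let $t=c-p$. The least energy of a mode is proportional to
$k\tanh kt$ if the end $|x|=c$ is free, and to $k\coth kt$ if the function
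vanishes there.

We can thus turn $\bar u$ into a function that vanishes on $\partial\Omega$,
keeping $f_-$ and multiplying $\cD$ by at most $\coth^2(2\pi t/w)$. Optimizing
its amplitude gives $e_-\ge\bar e\tanh^2(2\pi t/w)$. Since $\bar u$ maximizes a
quadratic functional for which $u_-$ is admissible,
\begin{equation}
\cD_\Omega(\bar u-u_-)=2(\bar e-e_-)\le2\bar e\tau^2 .
\label{decay}
\end{equation}

Next, let $g$ take the values $g_{v_1}$ and $g_{v_2}$ on the windows at $y=w/2$
and $y=-w/2$. The linear functional $f_-(g)-\cD_\Omega(\bar u,g)$ vanishes when
$g_{v_1}=g_{v_2}=0$, and also on constants. It therefore equals
$\bar\alpha(g_{v_1}-g_{v_2})/2$ for some number $\bar\alpha$. Summing over
spin-like pairs gives the exact identity
\begin{equation}
f(g)=\sum_j\sigma_j\cD_{\Omega_j}(\bar u,g)+\sum_v(m_v+\bar\alpha Q_v)\,g_v .
\label{key}
\end{equation}
The last sum vanishes in every ice state. This identity plays the part that the
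dumbbell decomposition plays in dipolar spin ice \cite{Castelnovo}.

\medskip\textit{Magnetic energy.} Let $U_-=\sum_j\sigma_ju_{-,j}$ and
$U_+=\sum_j\rho_ju_{+,j}$. By Parseval's identity,
$|\cM(g,g')|\le\|g\|\,\|\nabla g'\|$. Both $u_\pm$ vanish at $y=\pm w/2$, and
$u_-$ also vanishes at $y=0$. The Poincar\'e inequality in $y$ then gives
\begin{equation}
\frac{|\cM(U_-,g)|}{\Lambda}\le\eta\|\nabla U_-\|\|\nabla g\|,\qquad
\frac{|\cM(U_+,g)|}{\Lambda}\le2\eta\|\nabla U_+\|\|\nabla g\|.
\label{poinc}
\end{equation}
In the same way, $(1-\eta)e_-\le e_*\le e_-$.

For different boxes, $\cM(u_{-,j},u_{-,k})$ has the kernel $-1/2\pi r^3$. Both
functions are odd, so the kernel enters through a double difference. The Hessian
of $r^{-3}$ has norm $12r^{-5}$. If the boxes are a distance $R_{jk}$ apart, it
follows that
\[
|\cM(u_{-,j},u_{-,k})|\le\frac{6I^2}{\pi R_{jk}^5},\qquad I=\int|y\,u_-| .
\]
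Integrate $I$ by parts in each half-box, using the primitive $y^2/2-w^2/24$ of
$y$. The Cauchy--Schwarz inequality gives
$I^2\le(2cw^5/720)\,\cD(u_-)=cw^5e_-/180$.

The bond midpoints form a rotated square lattice of spacing $a/\sqrt2$. Each box
lies in its cell of this lattice, shrunk about its center by the factor
$(2c+w)/a$. Boxes separated by the lattice vector $\mathbf n\in\mathbb Z^2$
therefore have $R_{jk}\ge(\ell-2c)|\mathbf n|/\sqrt2$. We use
$\sum_{\mathbf n\ne0}|\mathbf n|^{-5}<5.1$, $2^{5/2}\cdot5.1/60\pi<0.16$ and
$2|\sigma_j\sigma_k|\le\sigma_j^2+\sigma_k^2$. Summing over all boxes, including
periodic images, we find
\begin{equation}
\Big|\frac{\cM(U_-)}{2\Lambda}-(e_--e_*)\sum_j\sigma_j^2\Big|
\le\epsilon\,e_-\sum_j\sigma_j^2 .
\label{quad}
\end{equation}

\medskip\textit{Proof of Theorem 2.} For an ice state, put $g=U_-+g'$ in
Eq.~(\ref{F}). By Eq.~(\ref{key}),
\[
F=f(U_-)-\tfrac12\cB(U_-)+\max_{g'}\Big[\sum_j\sigma_j
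\cD_{\Omega_j}(\bar u-u_-,g')-\frac{\cM(U_-,g')}{\Lambda}-\tfrac12\cB(g')\Big].
\]
By Eq.~(\ref{quad}), the first two terms together are within $2N\epsilon e_-$ of
$2Ne_*$. By Eqs.~(\ref{decay}) and (\ref{poinc}), the bracket is at most
\[
\sqrt{4N\bar e}\,(\tau+\eta)\|\nabla g'\|-\tfrac12\|\nabla g'\|^2 .
\]
Its maximum thus lies between $0$ and $2N\bar e(\tau+\eta)^2$. This proves
Eq.~(\ref{band}). The last term of $\delta$ is needed only for Theorem~3.
$\square$

\medskip\textit{Proof of Theorem 3.} Given numbers $\psi_v$, define $H=\psi_v$ on
window $v$ and
\[
H=\tfrac12(\psi_{v_1}+\psi_{v_2})+(\psi_{v_1}-\psi_{v_2})h
\]
on each strip. On the crossings, interpolate bilinearly. The energy $\cD$ of a
crossing is at most half the sum of the squared differences along its four
sides, and each strip ends on two crossings. Hence
\begin{equation}
\cD(H)\le L\sum_j(\psi_{v_1}-\psi_{v_2})^2\le8L\sum_v\psi_v^2\equiv Z^2 .
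\label{H}
\end{equation}
Since $|h|\le\frac12$, $H$ is everywhere a convex combination of the $\psi_v$.
By translation symmetry each weight has integral $a^2$, so
$\|H\|^2\le a^2\sum\psi_v^2$. With $\Lambda\ge a$ and $L\ge2$, this gives
$\cM(H)/2\Lambda\le Z^2/8$.

We use the trial function $g=U_-+U_++H$. Its three parts are $\cD$-orthogonal,
and $f(H)=\sum q_v\psi_v$. Therefore
\begin{equation}
f(g)-\tfrac12\cD(g)=\sum_j(e_-\sigma_j^2+e_+\rho_j^2)
+\sum_vq_v\psi_v-\tfrac12\cD(H).
\label{trial}
\end{equation}
Let $X^2=\cD(U_-)=2e_-\sum\sigma_j^2$ and $Y^2=\cD(U_+)=2e_+\sum\rho_j^2$. By
Eq.~(\ref{poinc}),
\[
\frac{\cM(g)-\cM(U_-)}{2\Lambda}
\le\eta XY+\eta XZ+\eta Y^2+2\eta YZ+\frac{Z^2}8
\le\frac{3\eta^2}{\gamma}X^2+\frac\gamma4Y^2+\frac{Z^2}2 .
\]
The second step uses $\eta\le\gamma/16$, $\gamma<1$, and
\[
\eta XY\le\frac{2\eta^2X^2}{\gamma}+\frac{\gamma Y^2}{8},\qquad
\eta XZ\le\eta^2X^2+\frac{Z^2}4,\qquad
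2\eta YZ\le8\eta^2Y^2+\frac{Z^2}8 .
\]

Now choose $\psi_v=q_v/16L$, apply Eq.~(\ref{quad}), and note that
$\mu\rho_j\ge-D\rho_j^2/4$ for integer $\rho_j$. We obtain
\[
E-E_0\ge\sum_j\big[e'\sigma_j^2+(e_-+D/4)\rho_j^2\big]
+\frac1{32L}\sum_vq_v^2,
\]
where $e'=e_*-(\epsilon+6\eta^2/\gamma)e_-$. We have $e'\ge e_*-\delta$, and
(\ref{cond}) gives $e_-/2\le e'\le e_-$. The term of each pair exceeds $e'$ by at
least $e'(\sigma^2+\rho^2-1)+D\rho^2/4$. A pair that is not spin-like has either
$(\sigma,\rho)=(0,\pm1)$ or $\sigma^2+\rho^2\ge5$. In both cases this excess is at
least $\Delta_p(\sigma^2+\rho^2)$. $\square$

\medskip\textit{Proof of Theorem 4.} We first count the arrow configurations that
obey the ice rule outside a given set $V$ of $k$ vertices, using Schrijver's
pairing representation \cite{Schrijver}. The four bonds of a vertex can be paired
in three ways. Call a pairing compatible if each of its pairs has one arrow in
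and one out. An ice vertex has exactly two compatible pairings, and any other
vertex has none.

A choice of pairings outside $V$ splits the bonds into $l$ closed loops and $2k$
paths ending in $V$. Each of these has two compatible orientations. The count is
therefore $2^{-(N-k)}\sum2^{l+2k}$, summed over such choices. Each of the $3^k$
ways of adding pairings on $V$ keeps the $l$ loops, so
$W_N\ge2^{-N}3^k\sum2^l$. The count is thus at most $(8/3)^kW_N$.

Let $V$ be the set of defective vertices, and let $\beta\Delta\ge1$. Assign a
fixed arrow to each pair that is not spin-like. A configuration is then specified
by its arrows, the $k$ integers $m_v$ on $V$, and the states of the at most $2k$
pairs with both ends in $V$. Since $P\ge k\Delta$, we have
$e^{-\beta P}\le e^{-\beta k\Delta/2}e^{-\beta P/2}$. Sum the last factor first over
the $m_v$ and then over the pair states. Each of these Gaussian sums is bounded
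by an absolute constant, because $\beta/32L\ge1$ and $\beta\Delta_p\ge2$. After
summing over $V$, Theorems 2 and 3 give
\[
W_Ne^{-2N\beta\delta}\le\sum e^{-\beta(E-\Eice)}
\le W_Ne^{2N\beta\delta}\big(1+C_1e^{-\beta\Delta/2}\big)^N .
\]

Write the middle sum as $e^{N\phi(\beta)}$. The function $\phi$ is convex, so
\[
2[\phi(\beta)-\phi(\beta/2)]\le\beta\phi'(\beta)\le\phi(2\beta)-\phi(\beta).
\]
For $\beta\Delta\ge2$, this yields
$\beta|\phi'|\le C_2(\beta\delta+e^{-\beta\Delta/4})$. Equation (\ref{entropy})
follows from $S/N=\phi-\beta\phi'$ and $n_d\Delta\le2\delta-\phi'$. $\square$

\medskip\textit{Proof of Theorem 5.} For the lower bound, insert the first
inequality of Eq.~(\ref{H}) in Eq.~(\ref{trial}) and maximize over $\psi$.

For the upper bound, use Eq.~(\ref{key}), drop the energy of the crossings, and
complete the square in each strip. Setting $\nabla\bar u=0$ outside the box, we
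have
\[
f(g)-\tfrac12\cD(g)\le2N\bar e+\sum_v\bar q_vg_v
-\frac12\sum_j\int_{{\rm strip}\,j}|\nabla g-\sigma_j\nabla\bar u|^2 .
\]
Because $\bar u$ vanishes on $y=\pm w/2$, each integral is at least
$(\ell/w)(g_{v_1}-g_{v_2})^2$. Now maximize over the $g_v$ and use
$\bar e-e_-\le\delta$.

Finally, taking $g=h$ in the definition of $\bar\alpha$ gives
$\alpha-\bar\alpha=2\cD_\Omega(\bar u-u_-,h)$. By Eq.~(\ref{decay}), its modulus
is at most $\sqrt{8L\delta}$. $\square$

\medskip\textit{Proof of Eq.~(\ref{example}).} Set $w=1$. Keeping only
$(\partial_yg)^2$ for $|x|<1$ gives
\[
\bar e\le\big[8(1/0.14+1/0.31)\big]^{-1}<0.0121 .
\]
Let $\theta(x)$ equal 1 for $|x|\le1$ and fall linearly to zero at $|x|=1.5$.
Then $\int\theta^2=7/3$ and $\int\theta'^2=4$. Multiply $\theta$ by the even or
odd piecewise linear function of $y$ that has modulus 1 on the slots and vanishes
at $y=\pm\frac12$. The products have $\cD<17.41$ and $\cD<50$, respectively.
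Hence $e_+>0.0287$, $e_->0.01$, $D>0.0166$ and $\gamma>0.57$.

For $h$ we use the trial function $y+\theta(x)\zeta(y)$. Here $\zeta$ is odd, with
slope $-1$ on the slots and $1/9$ elsewhere. This gives $L<10.3$. Equation
(\ref{const}) gives the range of $\alpha$, and so $\kappa\ge0.24$. Equation
(\ref{muK}) with $K>12.9$ gives $|\mu|<0.0039<D/4$. Lastly,
$\tau<1.62\times10^{-4}$, $\eta<7.96\times10^{-4}$ and
$\epsilon<1.96\times10^{-6}$. Substitution yields (\ref{cond}) and
(\ref{example}). $\square$

\section{4. Conclusion}

Within the London--Pearl theory, a square lattice of paired antidots at half
matching field always has two ordered ground states. Opening a large window at
each vertex reduces the splitting of the ice states, exponentially in the
thin-film limit, while fluxoid quantization around the windows continues to
enforce the ice rule. The resulting film has the residual entropy of square ice
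over a parametrically wide range of coupling, and its monopoles act as fractional
vortices. The pattern needs a single superconducting layer, and its vortex
configurations should be accessible to the magnetic imaging already used for
ordered vortex ice. The effects of disorder and the kinetics of equilibration
remain to be studied.

\end{document}
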